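\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Reach}{\operatorname{Reach}}
\newcommand{\fleq}{\preccurlyeq}

\title{\textbf{The sampling problem for timed automata\\ is EXPSPACE-complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sampling problem asks, for a timed automaton, whether there is an
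integer $N$ such that every untimed word accepted in dense time is still
accepted when all delays are multiples of $1/N$. It is known to be
decidable. In this paper, we determine its complexity: it is
EXPSPACE-complete, for finite as well as infinite words. The upper bound
allows diagonal constraints, and the lower bound needs only two clocks. If
some $N$ works, then a doubly exponential one does, and this is optimal. We
use a negative cycle in a distance graph as the witness that a behaviour
cannot be sampled, and show that a finite automaton of exponential size can
estimate the length of such cycles. The same automaton shows that sampling
up to time-abstract simulation is EXPTIME-complete. Both results carry over
to the shrinking of guards.
\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD94} may wait for any real amount of time between
two actions. A digital implementation can act only at the ticks of a
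hardware clock, say at the multiples of $1/N$, and so it may lose
behaviours. Suppose that an event must occur once in every time unit, each
time strictly earlier in the unit than before. In dense time this can go on
forever. With $N$ ticks per unit it stops after fewer than $N$ occurrences.

The \emph{sampling problem} asks whether some rate $N$ preserves the whole
untimed language. Its difficulty comes from an alternation of quantifiers:
one rate has to serve all words, but each word may choose among many runs.
Abdulla, Kr\v{c}\'al and Yi~\cite{AKY10} proved that the problem is
decidable, for finite and infinite words, by a reduction to the limitedness
of automata whose counters can be copied and combined. To our knowledge, the
complexity of the problem and the size of the least rate have remained open.

We use a witness resembling one in the work of Gastin, Mukherjee and
Srivathsan~\cite{GMS18} on diagonal constraints. They express the existence
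of a simulating valuation by a distance graph, and witness its absence by a
negative cycle. These cycles have no fixed bound on their length, and the
resulting test is NP-complete. Sampling has a witness of the same kind. A
sequence of regions cannot be followed at rate $N$ exactly when a certain
distance graph has a negative cycle, made of one edge of weight $N$ and more
than $N$ edges of weight $-1$. Here the graph grows with the run, and the
cycle may travel back and forth in time, so it cannot simply be guessed.

In this paper, we show how to measure these cycles while reading the run
once. We consider \emph{walkers}, which move greedily through the graph and
only forward in time. With $k$ clocks, if no walker makes more than $W$
moves, then the rate $(W+2)^k$ suffices. Walkers that meet and have the same
direction stay together, so a list of length $O(k)$ keeps track of all of
them. We obtain the following results.
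\begin{itemize}
\item The sampling problem is EXPSPACE-complete, for finite and infinite
  words. The least rate is doubly exponential in the worst case.
\item If the sampled automaton has to simulate the dense one, and hence
  choose its delays without knowing the future, the problem is
  EXPTIME-complete.
\item The same complexities hold when, instead of sampling time, we tighten
  selected guards by an unknown amount.
\end{itemize}

\textbf{Related work:} Kr\v{c}\'al and Pel\'anek~\cite{KP05} decide whether
some rate gives a non-empty language of infinite words. Control with an
unknown sampling rate is undecidable~\cite{CHR02}. Sankur, Bouyer and
Markey~\cite{SBM14} decide whether guards can be shrunk while preserving
time-abstract simulation, for automata whose transitions have distinct
labels. We do not need this assumption.

Counting the distances between fractional parts is the approach
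of~\cite{AKY10}. Similar chains of inequalities appear for register automata
over $(\mathbb{N},<)$~\cite{ST11,EFK21}, and our online choice of delays is
close to the data assignment in~\cite{EFK21}. Our list of walkers is a kind
of appearance record, in the spirit of the tracking lists
of~\cite{BDGGG19}. Limitedness for hierarchical counters is
PSPACE-complete~\cite{Kir05}. We need a variant with an explicit bound,
which we prove with the game of Boja\'nczyk~\cite{Boj15}. Our EXPSPACE lower
bound uses the usual encoding of incorrect computations; untimed language
problems for timed automata were shown EXPSPACE-hard in~\cite{BGS12}.

\textbf{Organization of the paper:} Section~\ref{sec:prelim} defines the
problems and states the results. Section~\ref{sec:cycles} describes the
negative cycles, and Section~\ref{sec:walkers} builds the automaton that
measures them. The algorithms are in Section~\ref{sec:algo} and the matching
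lower bounds in Section~\ref{sec:hard}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be a finite set of clocks, and let $X_0=X\cup\{0\}$, where $0$ is a
clock whose value is always zero. A \emph{valuation} is a map
$v:X\to\mathbb{R}_{\ge0}$. The valuation $v+\delta$ adds $\delta$ to every
clock of $X$, and $[Y]v$ sets the clocks of $Y$ to zero. A \emph{guard} is a
conjunction of constraints $x-y<c$ and $x-y\le c$ with $x,y\in X_0$ and
$c\in\mathbb{Z}$ written in binary. We write $\fr(t)=t-\lfloor t\rfloor$.

\begin{definition}[Timed automata and sampled runs]
A \emph{timed automaton} is a tuple $\Aa=(Q,\Sigma,X,\Delta,q_0,F)$. Its
transitions have the form $(q,a,g,Y,q')$, with a letter $a$, a guard $g$ and
a set $Y\subseteq X$. A \emph{step} from $(q,v)$ consists of a delay
$\delta\ge0$ and such a transition with $v+\delta\models g$. It reads $a$
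and leads to $(q',[Y](v+\delta))$. A \emph{run} is a sequence of steps
starting in $q_0$ with all clocks zero. For an integer $N\ge1$, it is an
\emph{$N$-run} if all its delays are multiples of $1/N$.
\end{definition}

A finite run is accepting if it ends in $F$, and an infinite run if it
visits $F$ infinitely often. The words read by accepting runs form the
untimed languages $L(\Aa)\subseteq\Sigma^*$ and
$L^\omega(\Aa)\subseteq\Sigma^\omega$. Allowing only $N$-runs gives
$L_N(\Aa)$ and $L_N^\omega(\Aa)$.\footnote{Requiring time to diverge does
not change our results. One adds a clock and counts a visit to $F$ only if a
time unit has passed since the last counted visit. This is correct for dense
runs and $N$-runs alike.}

Simulation is defined by a game on two automata $\Aa$ and $\Bb$. In each
round, Spoiler extends a run of $\Bb$ by one step, and Duplicator extends a
run of $\Aa$ by a step reading the same letter. We write $\Bb\fleq\Aa$ if
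Duplicator has a strategy that always provides an answer, and
$\Bb\fleq_N\Aa$ if she has one that builds an $N$-run.

The sampling problem is the case $\Bb=\Aa$ of the first theorem below. Let
$n$ be the total size of $\Aa$ and $\Bb$.

\begin{theorem}\label{thm:lang}
Deciding whether $L(\Bb)\subseteq L_N(\Aa)$ for some $N$ is
EXPSPACE-complete. If some $N$ works, then so does every
$N\ge2^{2^{\poly(n)}}$, and the least one can be $2^{2^{n^{\Omega(1)}}}$.
The same holds for $L^\omega(\Bb)\subseteq L^\omega_N(\Aa)$.
\end{theorem}

\begin{theorem}\label{thm:sim}
Deciding whether $\Bb\fleq_N\Aa$ for some $N$ is EXPTIME-complete.
\end{theorem}

All lower bounds hold with $\Bb=\Aa$, two clocks and no diagonal
constraints.

\medskip
\textbf{Regions.} For the upper bounds, we add two clocks that appear in no
guard: a clock $r$ that is never reset, and a clock $z$ that every
transition resets. Let $k$ be the resulting number of clocks, and $M$ the
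largest absolute value of a constant. We write $v\sim v'$ if, for all
$x,y\in X_0$:
\begin{itemize}
\item $v(x)-v(y)-c$ and $v'(x)-v'(y)-c$ have the same sign (negative, zero
  or positive) for every integer $c$ with $|c|\le M$;
\item $\fr(v(x))\le\fr(v(y))$ iff $\fr(v'(x))\le\fr(v'(y))$.
\end{itemize}
The classes of $\sim$ are called \emph{regions}. They are the usual regions
for diagonal constraints, except that the fractional parts of large clocks
are also ordered. There are $2^{\poly(n)}$ of them.

Equivalent valuations satisfy the same guards and remain equivalent after a
reset. Moreover, if $v\sim v'$, then for each $\delta$ there is a $\delta'$
with $v+\delta\sim v'+\delta'$. Indeed, take
$\lfloor\delta'\rfloor=\lfloor\delta\rfloor$, and let $\fr(\delta')$ compare
with $0$ and the numbers $1-\fr(v'(x))$ as $\fr(\delta)$ compares with $0$
and the numbers $1-\fr(v(x))$.

The \emph{region automaton} $\Rr(\Aa)$ has states $(q,R)$, accepting when
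$q\in F$. It has an $a$-transition from $(q,R)$ to $(q',[Y]R')$ for each
transition $(q,a,g,Y,q')$ of $\Aa$ and each region $R'$ that satisfies $g$
and is reached from $R$ by a delay. Both of these are recorded in the
transition. A \emph{path} is a finite or infinite sequence of consecutive
transitions from the initial state. Every run follows one path, and every
path is followed by some run. The automaton $\Rr(\Aa)$ can be computed in
exponential time.

\section{A negative cycle witness for sampling}
\label{sec:cycles}

In this section, we find the rates at which a given path can be followed.
Only the fractional parts of the reset times matter.

\begin{definition}[Marks]
Let $v_0,v_1,\dots$ be the valuations of a run, and put
\[
  P_i=\{\fr(v_i(r)-v_i(x))\mid x\in X\}\cup\{1\}.
\]
A \emph{mark} is a number $p$, its \emph{position}, together with a maximal
interval of indices $i$ such that $p\in P_i$. We say that the mark belongs
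to $P_i$ for these indices. It is \emph{present at step $i$} if it belongs
to $P_{i-1}$ or $P_i$.
\end{definition}

We compare marks by their positions. The marks at $0$ and $1$ belong to
every $P_i$; we call them $\bot$ and $\top$, and call the others
\emph{inner}. Step $i$ creates at most one mark, namely that of $z$, at the
fractional part of the current time. Hence at most $k$ inner marks are
present at a step, and a run is an $N$-run iff all positions are multiples
of $1/N$.

Write $m\prec m'$ if $m<m'$ and both are present at some common step; in
addition, $\bot\prec\top$ always. The region $R'$ recorded in step $i$ gives
the cyclic order of the fractional parts of the clocks in $X_0$, and so it
gives the order of all marks present at that step. Therefore the marks, the
sets to which they belong and the relation $\prec$ depend only on the path.
The positions depend on the run, and the next lemma says that they can be
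chosen freely.

\begin{lemma}\label{lem:place}
Let a run with $i$ steps follow a path $\pi$, and let $\pi'$ extend $\pi$ by
one transition. Then the run can be extended to follow $\pi'$. If the
transition creates a mark between two consecutive marks of $P_i$, then this
mark can be given any position strictly between them.
\end{lemma}
\begin{proof}
Some delay $\delta$ leads from $v_i$ to the required region $R'$. If a mark
is created, then no $v_i(x)+\delta$ with $x\in X$ is an integer. Let
$\delta$ range over the largest open interval on which this remains true. It
stays positive because $v_i(z)=0$, and $v_i+\delta$ stays in $R'$.
Meanwhile the new position $\fr(v_i(r)+\delta)$ sweeps the whole gap between
the two consecutive marks.
\end{proof}

A \emph{chain of length $\ell$} is a sequence
$m_0\prec m_1\prec\dots\prec m_\ell$. The \emph{height} $H(\pi)$ of a path
is the supremum of the lengths of its chains.

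Measure positions in units of $1/N$. The requirements on an $N$-run then
form a distance graph, in which an edge $a\to b$ of weight $c$ stands for
$b-a\le c$.

\begin{definition}[Distance graph of a path]
The vertices of $G_N(\pi)$ are the marks of $\pi$. There is an edge
$m'\to m$ of weight $-1$ whenever $m\prec m'$, an edge $\bot\to\top$ of
weight $N$, and an edge $\top\to\bot$ of weight $-N$.
\end{definition}

\begin{proposition}\label{prop:cycle}
For a finite or infinite path $\pi$, the following are equivalent:
(1) some $N$-run follows $\pi$; (2) $G_N(\pi)$ has no negative cycle;
(3) $H(\pi)\le N$.
\end{proposition}
\begin{proof}
The positions in an $N$-run, multiplied by $N$, satisfy all edges. So (1)
implies (2).

A chain of length greater than $N$ can be extended to one from $\bot$ to
$\top$. Traversing it backwards and closing it with the edge $\bot\to\top$
gives a negative cycle. So (2) implies (3).

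Assume (3). Put $\top$ at $1$, and put every other mark $m$ at $\ell(m)/N$,
where $\ell(m)$ is the greatest length of a chain ending in $m$. Since
$m\prec\top$, we have $\ell(m)<N$. These positions increase strictly along
$\prec$. Lemma~\ref{lem:place} now builds a run with these positions, one
step at a time.
\end{proof}

In particular, a path that can be followed at rate $N$ can be followed at
every greater rate.

\begin{example}\label{ex:drift}
Let $\Dd$ have two accepting states $e$ and $o$, with $e$ initial. On every
letter, it goes from $e$ to $o$ with guard $0<x<1\land y<1$, resetting $y$,
and from $o$ to $e$ with guard $x=1$, resetting $x$. This is a version of a
classical example~\cite{AD94}. Letter number $2j-1$ is read at a time
$j-1+\theta_j$, and the guards say exactly that
$1>\theta_1>\theta_2>\dots>0$. So $\Dd$ reads every word in dense time,
whereas an $N$-run can read $2N-2$ letters and no more.
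\end{example}

\section{Measuring the cycles with a finite automaton}
\label{sec:walkers}

The successive links of a chain may come from earlier or later steps, in any
order. We first show that it is enough to look at chains of a very special
form.

\begin{definition}[Walkers]
A \emph{right walker} is a sequence $w_s,w_{s+1},\dots$ where $w_s\in P_s$,
and $w_i$ is the least mark of $P_i$ with $w_i\ge w_{i-1}$. In a \emph{left
walker}, $w_i$ is the greatest mark of $P_i$ with $w_i\le w_{i-1}$. A walker
\emph{moves} at step $i$ if $w_i\ne w_{i-1}$. We write $W(\pi)$ for the
supremum of the number of moves of a walker along $\pi$.
\end{definition}

Thus a walker stays on its mark as long as possible, and then jumps to the
nearest mark in its direction. Walkers depend only on the path.

\begin{lemma}\label{lem:walk}
For every path $\pi$, we have $W(\pi)\le H(\pi)\le (W(\pi)+2)^k$.
\end{lemma}
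\begin{proof}
The marks visited by a walker form a chain, which gives the first
inequality. For the second, we may assume that $\pi$ is finite. Fix a run
following $\pi$ and write $W=W(\pi)$. We prove the following by induction on
$j$.
\begin{quote}
Let $C$ be a chain whose marks lie in an open interval $J\subseteq(0,1)$.
Suppose that, at each step where a mark of $C$ is present, at most $j$ marks
lying in $J$ are present. Then $C$ has at most $(W+2)^j-1$ marks.
\end{quote}
The lemma is the case $J=(0,1)$ and $j=k$.

For $j=0$ the chain is empty. Let $j\ge1$ and let $C$ be non-empty.
Consecutive marks of $C$ share a step, so the steps at which some mark of
$C$ is present form an interval $[s,e]$. Choose $a\in C$ present at step $s$
and $b\in C$ present at step $e$. The mark $a$ is created at step $s$, so
$a\in P_s$. We assume $a\le b$ and start a right walker at $w_s=a$. The case
$a>b$ is symmetric, with a left walker.

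We claim that for $s\le i<e$ there is a mark $c$ of $C$ in $P_i$ with
$w_i\le c\le b$. For $i=s$, take $c=a$. Now let $s<i<e$, and let $c$ be the
mark for $i-1$. Consider the part of $C$ from $c$ to $b$. Its first mark is
present at step $i$, and its last mark at step $e\ge i+1$. Some mark $c'$ of
this part is present at both steps $i$ and $i+1$. Otherwise each of its
marks would be present only up to step $i$ or only from step $i+1$, and two
consecutive marks would share no step. Hence $c'\in P_i$. Since
$w_{i-1}\le c\le c'$, the definition of the walker gives $w_i\le c'\le b$,
which proves the claim.

So $w_s$ and the marks $w_i$ with $s\le i<e$ all lie between $a$ and $b$,
and hence in $J$. They have at most $W+1$ positions, and these cut $J$ into
at most $W+2$ open intervals $J'$. At every step $i\in[s,e]$, one of these
marks is present: $w_s$ if $i=s$, and $w_{i-1}$ otherwise. It lies in $J$
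but in no $J'$. Therefore at most $j-1$ marks of each $J'$ are present at
such a step.

The marks of $C$ in a given $J'$ are consecutive in $C$, so they form a
chain, and the induction hypothesis applies to it. Each cut position
carries at most one mark of $C$. The number of marks of $C$ is thus at most
\[
  (W+1)+(W+2)\bigl((W+2)^{j-1}-1\bigr)=(W+2)^j-1. \qedhere
\]
\end{proof}

It remains to count the moves of all walkers at once.

\begin{definition}[Priorities and cost]
A \emph{priority automaton with $h$ levels} is a nondeterministic finite
automaton in which each transition also has a priority in
$\{1,\dots,2h+1\}$. The \emph{cost} of a sequence of priorities is the
supremum, over all $j$ and all factors whose entries are at least $2j$, of
the number of occurrences of $2j$ in the factor. The cost of a path is that
of its priorities.
\end{definition}

Note that in an infinite sequence of finite cost, the least priority that
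occurs infinitely often is odd.

\textbf{Construction of $\Tt(\Aa)$.} Let $h=2k+2$. A \emph{token} is a pair
of a current mark and a direction, left or right. A state of $\Tt(\Aa)$ is a
state of $\Rr(\Aa)$ together with a list containing every token exactly
once. Marks are named by the clocks that define them, so there are
$2^{\poly(n)}$ states. Along a transition of $\Rr(\Aa)$, the list is updated
as follows.
\begin{description}
\item[Step 1.] Update every token by the rule for walkers of its direction.
\item[Step 2.] Delete every token that is now equal to an earlier one.
\item[Step 3.] Append the missing tokens, in a fixed order.
\end{description}
Let $j$ be the least index in the old list whose token moved or was deleted.
The priority of the transition is $2j-1$ if this token was deleted, and $2j$
otherwise. If there is no such index, the priority is $2h+1$. We fix an
initial list. The update is deterministic, so we can identify the paths of
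$\Tt(\Aa)$ with those of $\Rr(\Aa)$.

\begin{lemma}\label{lem:list}
If a path $\pi$ has cost $m$, then $m\le W(\pi)\le h(m+1)^h$.
\end{lemma}
\begin{proof}
During a factor with priorities at least $2j$, none of the first $j$ tokens
is deleted. So the token with index $j$ follows a single walker, and each
occurrence of $2j$ is a move of that walker. This gives $m\le W(\pi)$.

Conversely, at each moment a walker is represented by exactly one token.
The index of this token never increases. The life of the walker therefore
splits into at most $h$ periods of constant index, and at most $h-1$ steps
that change the index.

Consider a period with index $j$. None of the first $j$ tokens is deleted,
so all priorities $\le2j$ in the period are even. Each move of the walker
has such a priority. There are at most $m$ occurrences of $2$. They cut the
period into at most $m+1$ factors, each with at most $m$ occurrences of $4$,
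and so on up to $2j$. The period thus contains at most $(m+1)^j-1$ moves.
In total, the walker makes at most $h((m+1)^h-1)+h-1$ moves.
\end{proof}

Put $f(m)=(h(m+1)^h+2)^k$. Proposition~\ref{prop:cycle} and
Lemmas~\ref{lem:walk} and~\ref{lem:list} give the main property of
$\Tt(\Aa)$.

\begin{theorem}\label{thm:track}
A path followed by an $N$-run has cost at most $N$. A path of cost at most
$m$ has height at most $f(m)$, and is followed by an $N$-run for every
$N\ge f(m)$.
\end{theorem}

\section{Algorithms for sampling}
\label{sec:algo}

By Theorem~\ref{thm:track}, we have to decide whether all words of $\Bb$ are
accepted by $\Tt(\Aa)$ with a common bound on the cost.

\subsection{Bounding the cost}

Let $\Uu$ be a priority automaton with $S$ states and $h$ levels, and let
$K\ge2$. As in~\cite{Jur00,Boj15}, we summarize a sequence of priorities by
a \emph{score}, read as a number with $h$ digits in base $K$. The score
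starts at $0$. The priorities $2j$ and $2j-1$ change it, respectively, by
\[
  s\mapsto K^{h-j}\bigl(\lfloor s/K^{h-j}\rfloor+1\bigr)
  \qquad\text{and}\qquad
  s\mapsto K^{h-j+1}\lfloor s/K^{h-j+1}\rfloor .
\]
Both maps are monotone. A path is \emph{$K$-safe} if its score always stays
below $K^h$.

\begin{lemma}\label{lem:score}
A path of cost less than $K$ is $K$-safe. A $K$-safe path has cost less than
$K^h$.
\end{lemma}
\begin{proof}
Until a carry occurs, the $j$th most significant digit counts the
occurrences of $2j$ since the last smaller priority. If the cost is less
than $K$, no carry ever occurs. Conversely, during a factor with priorities
at least $2j$, the number $\lfloor s/K^{h-j}\rfloor$ never decreases, and it
increases at each occurrence of $2j$.
\end{proof}

Let $\Reach(w)$ be the set of states reached by paths reading $w$, and
$\Reach_K(w)$ the set of those reached by $K$-safe paths. For
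$q\in\Reach_K(w)$, let $s_w(q)$ be the least final score of such a path. By
monotonicity, $s_{wa}$ is computed from $s_w$: apply each $a$-transition to
the score of its source, take the minimum for each target, and discard the
values that are at least $K^h$.

\begin{proposition}\label{prop:limit}
Let $\Phi(U,V)$ be a property of pairs of sets of states that is preserved
when $V$ grows. Call $K$ \emph{sufficient} if
$\Phi(\Reach(w),\Reach_K(w))$ holds for all finite words $w$. If some $K$ is
sufficient, then so is $K_0=2^{p(S,h)}$, for a fixed polynomial $p$. If
$\Phi$ can be evaluated in polynomial space, then the existence of a
sufficient $K$ is decidable in space polynomial in $|\Uu|$ and $h$.
\end{proposition}
\begin{proof}
We use a game in the style of~\cite{Boj15}, between two players called Input
and Keeper. A position is a pair $(U,V)$, and both sets start as the set of
initial states. In round $i$, Input chooses a letter $a$, and Keeper chooses
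a set $E_i$ of $a$-transitions with sources in $V$. Then $U$ is replaced by
the set of all its $a$-successors, and $V$ by the set of targets of $E_i$. A
path is \emph{kept} if its $i$th transition is in $E_i$ for all $i$. Keeper
wins if $\Phi$ holds at every position and, on every infinite kept path, the
least priority occurring infinitely often is odd.

Suppose that $K$ is sufficient. Let Keeper choose the transitions that
attain the minimum in the computation of $s_{wa}$ from $s_w$. Then
$V=\Reach_K(w)$ at all times. Every kept path has the scores given by the
functions $s_w$, so it is $K$-safe and has finite cost. Hence Keeper wins.

A B\"uchi automaton with $O(Sh)$ states recognizes the sequences
$E_1E_2\cdots$ that keep a path violating the parity condition. It has an
equivalent deterministic parity automaton with $2^{O(Sh\log(Sh))}$
states~\cite{Pit07}. Parity games are positionally determined~\cite{EJ91}.
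So Keeper has a winning strategy that depends only on the current letter and
on a memory consisting of $(U,V)$ and a state of this automaton. There are
$\mu=2^{\poly(S,h)}$ memory values.

Every path kept by this strategy has cost at most $S\mu$. Otherwise some
factor with priorities at least $2j$ contains two occurrences of $2j$ after
which both the state and the memory agree. Input could repeat the letters
between them forever, and would win. By Lemma~\ref{lem:score}, the strategy
ensures $V\subseteq\Reach_{K_0}(w)$ for any $K_0>S\mu$. It also ensures
$\Phi(U,V)$, so $K_0$ is sufficient.

To test whether $K_0$ is not sufficient, guess $w$ letter by letter,
maintain $\Reach(w)$ and $s_w$, and stop when $\Phi$ fails. This stores at
most $S$ numbers of $O(h\log K_0)$ bits. Savitch's theorem completes the
proof.
\end{proof}

\subsection{Finite and infinite words}

We now prove the upper bounds of Theorem~\ref{thm:lang}. Let $\Uu$ be the
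disjoint union of $\Tt(\Aa)$ and $\Rr(\Bb)$, where all transitions of
$\Rr(\Bb)$ have priority $2h+1$. It has $S=2^{\poly(n)}$ states.

\textbf{Finite words.} Let $\Phi(U,V)$ say: if $U$ contains an accepting
state of $\Rr(\Bb)$, then $V$ contains an accepting state of $\Tt(\Aa)$. We
apply Theorem~\ref{thm:track} and Lemma~\ref{lem:score}. If
$L(\Bb)\subseteq L_N(\Aa)$, then $N+1$ is sufficient. If $K$ is sufficient,
then $L(\Bb)\subseteq L_N(\Aa)$ for all $N\ge f(K^h)$.
Proposition~\ref{prop:limit} thus gives an algorithm in exponential space,
and the rate $f(K_0^h)=2^{2^{\poly(n)}}$.

\textbf{Infinite words.} Following~\cite{CNP93}, we represent $uv^\omega$ by
the finite word $u\$v$. We build a priority automaton $\Uu'$ with the
following states:
\begin{itemize}
\item the states of $\Uu$, with their transitions, used while reading $u$;
\item an additional initial state $\circ$, with a loop on every letter of
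  $\Sigma$;
\item for each state $p$ of $\Uu$, a copy $\hat p$, entered from $p$ on $\$$,
  with a loop on every letter of $\Sigma$;
\item tuples $(p,q,i,b)$, recording that the input since $\$$ leads from $p$
  to $q$ in $\Uu$ with least priority $i$. The bit $b$ tells whether one of
  these transitions entered an accepting state.
\end{itemize}
On $\$$, the state $\circ$ goes to every $(p,p,2h+1,0)$. Transitions between
tuples copy those of $\Uu$ and their priorities. All other new transitions
have priority $2h+1$.

A set of states of $\Uu'$ defines a graph. Each tuple $(p,q,i,b)$ is an edge
$p\to q$ labelled $(i,b)$, and each $\hat p$ makes $p$ a start vertex. A
\emph{lasso} is a closed walk that is reachable from a start vertex and
contains an edge with $b=1$. It is \emph{odd} if its least label $i$ is odd.
Let $\Phi(U,V)$ say: if $U$ has a lasso in the part of $\Rr(\Bb)$, then $V$
has an odd lasso in the part of $\Tt(\Aa)$. For $U=\Reach(w)$, the premise
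holds exactly when $w=u\$v$ with $v$ non-empty and
$uv^\omega\in L^\omega(\Bb)$.

\begin{lemma}
If $L^\omega(\Bb)\subseteq L_N^\omega(\Aa)$, then $N+1$ is sufficient for
$\Uu'$. If $K$ is sufficient for $\Uu'$, then
$L^\omega(\Bb)\subseteq L_N^\omega(\Aa)$ for all $N\ge f(5SK^h)$.
\end{lemma}
\begin{proof}
For the first claim, let $uv^\omega\in L^\omega(\Bb)$, and take an accepting
path of $\Tt(\Aa)$ on this word with cost at most $N$. Cut it into pieces
reading $u,v,v,\dots$. Each piece has cost at most $N$, so it contributes a
start vertex or an edge to $\Reach_{N+1}(u\$v)$. The edges used infinitely
often form a lasso. This lasso is odd because the path has finite cost.

For the second claim, let $uv^\omega\in L^\omega(\Bb)$, and take an odd
lasso in $\Reach_K(u\$v)$. Keep an edge with the least label and an edge
with $b=1$, and join them by shortest walks within the lasso. This gives an
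odd lasso with at most $2S$ edges, reached from a start vertex in fewer than
$S$ edges. Replacing the start vertex and the edges by the corresponding
pieces yields an accepting path on $uv^\omega$. It has a prefix of at most
$S$ pieces and a period of at most $2S$ pieces, each of cost less than
$K^h$.

Consider a factor with priorities at least $2j$. If $2j$ does not occur in
the period, then all its occurrences are in the prefix. If it does, then the
period also contains a smaller priority, so the factor meets at most two
copies of the period. In both cases the occurrences of $2j$ in the factor
lie in at most $5S$ pieces. The path therefore has cost at most $5SK^h$.

The words accepted by $\Tt(\Aa)$ with cost at most $5SK^h$ form an
$\omega$-regular language, as bounded counters can check the cost. This
language contains every ultimately periodic word of the $\omega$-regular
language $L^\omega(\Bb)$, so it contains $L^\omega(\Bb)$. We conclude by
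Theorem~\ref{thm:track}.
\end{proof}

The automaton $\Uu'$ has $O(S^2h)$ states, and $\Phi$ can be evaluated in
time polynomial in this number. Proposition~\ref{prop:limit} again gives
exponential space and a doubly exponential rate.

\subsection{Simulation}

Consider the simulation game between $\Rr(\Bb)$ and $\Tt(\Aa)$. In each
round, Spoiler takes a transition of $\Rr(\Bb)$, and Duplicator takes a
transition of $\Tt(\Aa)$ with the same letter. A player who cannot move
loses. Duplicator wins an infinite play if the least priority occurring
infinitely often is odd. This parity game has $2^{\poly(n)}$ positions and
$2h+1$ priorities, so it can be solved in exponential time~\cite{Jur00}. The
next lemma thus gives the upper bound of Theorem~\ref{thm:sim}.

\begin{lemma}
Duplicator wins this parity game iff $\Bb\fleq_N\Aa$ for some $N$.
\end{lemma}
\begin{proof}
Suppose that $\Bb\fleq_N\Aa$. Duplicator realizes the moves of Spoiler by a
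run of $\Bb$, answers with an $N$-run, and plays the path of that run. It
has cost at most $N$, so she wins.

Conversely, fix a positional winning strategy, and let $m$ be the number of
positions. Her paths have cost at most $m$, since otherwise Spoiler could
repeat a cycle whose least priority is even. So they have height at most
$H=f(m)$.

The positions used in Proposition~\ref{prop:cycle} depend on the future, so
we need another rule. Let $N=3^H$. When a mark is created in a gap of length
$\ell/N$, Duplicator places it at distance $\lfloor\ell/2\rfloor/N$ from the
left end, using Lemma~\ref{lem:place}. This is possible if $\ell\ge2$, and
then each of the two parts gets at least a third of the gap. We maintain the
following invariant.
\begin{quote}
For all marks $a<b$ of $P_i$, there is a $d\ge0$ such that $b-a\ge3^{-d}$
and some chain of length $d+1$ contains the link $a\prec b$.
\end{quote}
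Since $d+1\le H$, every gap then has length at least $3/N$, and the rule can
be applied in the next step.

The invariant holds for $P_0=\{\bot,\top\}$ with $d=0$. At step $i$, only
pairs containing the new mark need attention. Say that $a$ is new; the case
where $b$ is new is symmetric. Let $a^-<a^+$ be its neighbours in $P_{i-1}$,
so that $a^+\le b$. Take the number $d$ and the chain for the pair $a^-,b$.
The marks $a^-,a,b$ are all present at step $i$, so we can insert $a$ into
this chain. Moreover,
\[
  b-a=(b-a^+)+(a^+-a)\ge (b-a^-)/3\ge3^{-(d+1)}. \qedhere
\]
\end{proof}

\subsection{Shrinking guards}

Let all constraints of $\Aa$ be non-strict, and let some of them be
\emph{selected}. The automaton $\Aa[\varepsilon]$ replaces each selected
constraint $x-y\le c$ by $x-y\le c-\varepsilon$. It runs in dense time.

\begin{corollary}\label{cor:shrink}
Deciding whether $L(\Aa[\varepsilon])=L(\Aa)$ for some $\varepsilon>0$ is
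EXPSPACE-complete, and likewise for $L^\omega$. Deciding whether
$\Aa\fleq\Aa[\varepsilon]$ for some $\varepsilon>0$ is EXPTIME-complete.
\end{corollary}
\begin{proof}
We prove the upper bounds here, and the lower bounds at the end of
Section~\ref{sec:hard}. Decreasing $\varepsilon$ only adds runs, so we can
take $\varepsilon=1/N$. Let $\Aa^\circ$ be obtained by making the selected
constraints strict. Every $N$-run of $\Aa^\circ$ is a run of $\Aa[1/N]$.

Conversely, take a run of $\Aa[1/N]$, and round the time $\tau_i$ of each
step down to a multiple of $1/N$. This is the rounding used for closed zones
in~\cite{GMS18}. Each constraint on the run has the form
$\tau_i-\tau_j\le d$ with $Nd\in\mathbb{Z}$, and it is preserved because
$\lfloor N\tau_i\rfloor\le\lfloor N\tau_j\rfloor+Nd$. We get an $N$-run of
$\Aa^\circ$ with the same transitions. The rounding does not look at the
future, so it also transforms strategies of Duplicator. It remains to apply
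Theorems~\ref{thm:lang} and~\ref{thm:sim}, with $\Aa$ in dense time and
$\Aa^\circ$ sampled.
\end{proof}

\section{Sampling is EXPSPACE-hard}
\label{sec:hard}

Both reductions combine the automaton $\Dd$ of Example~\ref{ex:drift} with
an automaton that works in integer time. The \emph{union} of two automata
has a fresh initial state carrying the outgoing transitions of both initial
states. This state is accepting if one of them is.

\subsection{Reduction from exponential space machines}

Fix a deterministic Turing machine that always halts and decides an
EXPSPACE-complete language. On an input $w$, let it use $\ell-1$ cells,
where $\ell=2^{\poly(|w|)}$. Write its computation as an infinite word
$c=\#C_0\#C_1\#\cdots$, in which the halting configuration is repeated
forever. Each $C_i$ has $\ell-1$ letters, and the state is attached to the
letter under the head.

The first $\ell+1$ letters of $c$ are given by the input. The others satisfy
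$c_{i+\ell}=\varphi(c_{i-1},c_i,c_{i+1})$ for $i\ge2$, where the function
$\varphi$ depends only on the machine. These conditions determine $c$.

\textbf{Construction of $\Cc$.} The automaton $\Cc$ reads one letter per
time unit, by testing $x=1$ and resetting $x$. It guesses a violation of one
of the two conditions.
\begin{itemize}
\item As long as $y$ has not been reset, it equals the index of the current
  letter. So $O(|w|)$ guards on $y$ suffice to detect a wrong letter among
  the first $\ell+1$, with one interval guard covering all the blanks.
\item Alternatively, $\Cc$ stores three consecutive letters and resets $y$
  on the middle one. When $y=\ell$, it checks that the current letter
  differs from the value of $\varphi$.
\end{itemize}
After finding a violation, it enters its only accepting state, a sink that
reads every letter with no guard. Thus $\Cc$ accepts exactly the finite
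words that are not prefixes of $c$, and the infinite words other than $c$.
It accepts all of them by $1$-runs.

\textbf{Construction of $\Aa$.} Add to $\Dd$ unguarded transitions to the
sink, on the letters that contain the rejecting state of the machine. Let
$\Aa$ be the union of this automaton and $\Cc$. It has two clocks and size
polynomial in $|w|$. Because of $\Dd$, we have $L(\Aa)=\Sigma^*$ and
$L^\omega(\Aa)=\Sigma^\omega$.

\begin{lemma}
If the machine accepts $w$, then $L_N(\Aa)\ne\Sigma^*$ and
$L_N^\omega(\Aa)\ne\Sigma^\omega$ for every $N$. If it rejects, and the
rejecting state first appears in the letter $c_T$, then each of
$L_N(\Aa)=\Sigma^*$ and $L^\omega_N(\Aa)=\Sigma^\omega$ holds iff
$2N-2\ge T-1$.
\end{lemma}
\begin{proof}
Only $c$ and its prefixes are in question, and they can be accepted only
through $\Dd$. If the machine accepts, these words never lead from $\Dd$ to
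the sink, and an $N$-run stops after $2N-2$ letters. If it rejects, then $c$
and its prefixes of length at least $T-1$ require reading $T-1$ letters in
$\Dd$. This is also enough for $c$ and all its prefixes, since $c_T$ leads
to the sink.
\end{proof}

EXPSPACE is closed under complement, so the sampling problem is
EXPSPACE-hard. For the size of the rate, apply the same construction to a
machine that increments a binary counter with $2^{|w|}$ bits and rejects on
overflow. Then $T\ge2^{2^{|w|}}$, and the least rate is greater than $T/2$.
This completes the proof of Theorem~\ref{thm:lang}.

\subsection{Reduction from countdown games}

A \emph{countdown game} consists of a finite set of edges $(s,d,s')$ with
positive integer durations $d$, an initial vertex, and a target $t\ge1$.
Numbers are in binary. At a vertex $s$, Player~1 chooses the duration $d$ of
some outgoing edge, and Player~2 chooses an outgoing edge with that
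duration. Player~1 wins if the sum of the durations becomes exactly $t$.
Deciding the winner is EXPTIME-complete~\cite{JSL08}.

Let $\Cc'$ have the vertices as states and the durations as letters. Each
edge $(s,d,s')$ gives two transitions that read $d$ and reset $x$, with
guards $x=d\land y\le t-1$ and $x=d\land y\ge t+1$. A letter that is not
available at $s$ leads, with no guard, to a sink reading everything. So
$\Cc'$ cannot read a letter precisely when that letter is available and
brings the sum to $t$. Let $\Aa'$ be the union of $\Cc'$ and $\Dd$.

If Player~2 wins, Duplicator follows the winning strategy in $\Cc'$ and can
answer every sequence of letters with integer delays. Hence
$\Aa'\fleq_1\Aa'$.

If Player~1 wins, Spoiler moves in $\Dd$, where he can read any letters
forever, and chooses the letters by the winning strategy. If Duplicator
answers in $\Cc'$, she is eventually blocked. If she answers in $\Dd$,
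Spoiler continues with arbitrary letters, and her $N$-run stops after $2N-2$
of them. Hence $\Aa'\fleq_N\Aa'$ fails for every $N$. This completes the
proof of Theorem~\ref{thm:sim}.

For the lower bounds in Corollary~\ref{cor:shrink}, replace the strict
constraints of $\Aa$ and $\Aa'$ by non-strict ones, and select exactly
these. In dense time, the new automata still accept every word, and Spoiler
can still produce any sequence of letters. The operation $(\cdot)^\circ$
gives back $\Aa$ and $\Aa'$. By the equivalence shown in the proof of the
corollary, each shrinking problem has the same answer as the corresponding
sampling problem.

\section{Conclusion}
\label{sec:concl}

We have shown that sampling a timed automaton is EXPSPACE-complete when the
untimed language is to be preserved, and EXPTIME-complete when the sampled
automaton has to simulate the dense one. In both cases the obstruction is a
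long negative cycle, and the walkers of Section~\ref{sec:walkers} estimate
its length in a single pass over the path.

Two questions remain. Our algorithm decides whether a rate exists and gives
one that works, but it does not find the least rate, and we do not know the
exact complexity of that problem. Also, the construction is based on
regions. A practical procedure would need to maintain the list of walkers on
zones, together with a simulation test such as that of~\cite{GMS18}.

\begin{thebibliography}{99}

\bibitem{AKY10}
P.~A. Abdulla, P.~Kr\v{c}\'al and W.~Yi.
Sampled semantics of timed automata.
\emph{Logical Methods in Computer Science}, 6(3), 2010.

\bibitem{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BDGGG19}
N.~Bertrand, M.~Dewaskar, B.~Genest, H.~Gimbert and A.~A. Godbole.
Controlling a population.
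\emph{Logical Methods in Computer Science}, 15(3), 2019.

\bibitem{Boj15}
M.~Boja\'nczyk.
Star height via games.
In \emph{LICS}, 2015.

\bibitem{BGS12}
R.~Brenguier, S.~G\"oller and O.~Sankur.
A comparison of succinctly represented finite-state systems.
In \emph{CONCUR}, 2012.

\bibitem{CNP93}
H.~Calbrix, M.~Nivat and A.~Podelski.
Ultimately periodic words of rational $\omega$-languages.
In \emph{MFPS}, 1993.

\bibitem{CHR02}
F.~Cassez, T.~A. Henzinger and J.-F. Raskin.
A comparison of control problems for timed and hybrid systems.
In \emph{HSCC}, 2002.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS}, 1991.

\bibitem{EFK21}
L.~Exibard, E.~Filiot and A.~Khalimov.
Church synthesis on register automata over linearly ordered data domains.
In \emph{STACS}, 2021.

\bibitem{GMS18}
P.~Gastin, S.~Mukherjee and B.~Srivathsan.
Reachability in timed automata with diagonal constraints.
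In \emph{CONCUR}, 2018.

\bibitem{Jur00}
M.~Jurdzi\'nski.
Small progress measures for solving parity games.
In \emph{STACS}, 2000.

\bibitem{JSL08}
M.~Jurdzi\'nski, J.~Sproston and F.~Laroussinie.
Model checking probabilistic timed automata with one or two clocks.
\emph{Logical Methods in Computer Science}, 4(3), 2008.

\bibitem{Kir05}
D.~Kirsten.
Distance desert automata and the star height problem.
\emph{RAIRO Theoretical Informatics and Applications}, 39(3):455--509, 2005.

\bibitem{KP05}
P.~Kr\v{c}\'al and R.~Pel\'anek.
On sampled semantics of timed systems.
In \emph{FSTTCS}, 2005.

\bibitem{Pit07}
N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic parity
automata.
\emph{Logical Methods in Computer Science}, 3(3), 2007.

\bibitem{SBM14}
O.~Sankur, P.~Bouyer and N.~Markey.
Shrinking timed automata.
\emph{Information and Computation}, 234:107--132, 2014.

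\bibitem{ST11}
L.~Segoufin and S.~Toru\'nczyk.
Automata based verification over linearly ordered data domains.
In \emph{STACS}, 2011.

\end{thebibliography}

\end{document}
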